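# A Short Proof of the Optimization Theorem for Multiparameter Persistent Homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descriptors from multiparameter persistent homology can serve as terms in a loss function. Scoccola, Setlur, Loiseaux, Carrière and Oudot showed that a descriptor that is semilinearly determined on grids is semilinear, and that the stochastic subgradient method converges on definable, locally Lipschitz objectives built from it. Their proof imports a convergence theorem that rests on Whitney stratifications, Sard's theorem and differential inclusions. We prove the full statement, convergence included, without these tools. The main observation is that, near a noncritical point, the iterates keep approaching a fixed nearby point until the loss drops. This reduces convergence to the expansion of a squared distance, as in convex optimization. We also treat the two main examples of descriptors by closed formulas.

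## 1. Introduction

**Context.** The persistent homology of an $\mathbb R^n$-valued filtering function can be summarized in many inequivalent ways, so guarantees for optimization are most useful when they cover a class of descriptors. Such a guarantee is the main theorem of Scoccola et al. (2024). Its first part is linear algebra. Most of the difficulty lies in its second part, which is deduced there from Corollary 5.9 of Davis et al. (2020).

**Theoretical contributions.** We prove both parts directly. The terminology is recalled in Section 2.

**Theorem 1.1** (Scoccola et al., 2024, Theorem 1.1). *Let $K$ be a finite simplicial complex, let $n\ge1$, and let $\alpha:\mathsf{Fil}_n(K)\to\mathbb R^D$ be semilinearly determined on grids.*

1. *The map $\alpha$ is semilinear, and its Clarke subdifferential on each cell is given by formula (2) below.*
2. *Let $\Phi:\mathbb R^d\to\mathsf{Fil}_n(K)$ and $E:\mathbb R^D\to\mathbb R$ be definable in the same o-minimal structure, and suppose that $\mathcal L=E\circ\alpha\circ\Phi$ is locally Lipschitz. Let $(x_k)$ be the iterates of the stochastic subgradient method for $\mathcal L$, under Assumption 2.1. Then, almost surely, $\mathcal L(x_k)$ converges and all limit points of $(x_k)$ are critical.*

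Beyond calculus and elementary convexity, we use three textbook results: the monotonicity theorem, definable choice, and the convergence of $L^2$-bounded martingales. The table compares our proof with the original one, including the proof of the convergence theorem it cites.

| Step | Original route | This paper |
|---|---|---|
| Semilinearity and subdifferential | Eight auxiliary results on cells and grids | A linear map and a left inverse (Proposition 3.1) |
| Relating subgradients to values | Whitney stratification, projection formula, chain rule along absolutely continuous curves | One inequality, from L'Hôpital's rule (Lemma 3.3) |
| Critical values | Sard's theorem on each stratum | The same inequality, for the zero subgradient (Lemma 3.4) |
| Descent | Interpolation, compactness in a space of curves, limiting differential inclusion | Expanding a square (Lemma 3.5) |

Both routes end with a level-crossing argument. We also reprove the companion result, which is independent of Theorem 1.1.

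**Theorem 1.2** (Scoccola et al., 2024, Theorem 1.2). *The hypothesis on $\alpha$ in Theorem 1.1 holds for the sorted Hilbert decomposition and for the evaluated multiparameter persistence landscape.*

**Related work.** The use of Davis et al. (2020) for persistence-based losses goes back to Carrière et al. (2021). See Oudot (2024) and Carrière et al. (2026) for later accounts. Our Proposition 3.1 is a condensed form of the argument of Scoccola et al. (2024).

The closest earlier approach to convergence is that of Ermoliev and Norkin (1998). They treat functions that are generalized differentiable in the sense of Norkin (1980), and they take a Sard-type condition as a hypothesis; see the discussion in Bolte et al. (2022). Deducing convergence from a local descent property by crossing a noncritical level is a scheme that goes back to Nurminskii (1979).

The statements of Lemmas 3.3 and 3.4 are known. The first is one half of the semismoothness of definable functions (Bolte et al., 2009). Our choice of curve follows the short proof of Davis and Drusvyatskiy (2021), which uses the projection formula. We avoid that formula by keeping the curve among the points of differentiability. The second lemma is a weak form of the Sard theorem of Bolte et al. (2007).

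The main simplification is the proof of Lemma 3.5. It applies the classical distance estimate for convex functions (Shor, 1985) around a displaced center, and absorbs the noise in the usual way. We know of no earlier use of this center. However, we know the work of Nurminskii, Ermoliev and Norkin only in outline, and claim no priority over it.

## 2. Background

**Filtrations.** We give $\mathbb R^n$ the product order. The set $\mathsf{Fil}_n(K)\subseteq(\mathbb R^n)^K$ consists of the maps $f:K\to\mathbb R^n$ with $f(\sigma)\le f(\tau)$ whenever $\sigma\subseteq\tau$. For $r\in\mathbb R^n$, we write $K^f_r=\{\sigma: f(\sigma)\le r\}$. Homology $H_i$ is taken over a fixed field.

**Semilinear maps and o-minimal structures.** A set is *semilinear* if it is a finite union of sets, each defined by finitely many affine equations and strict affine inequalities. As in Davis et al. (2020), o-minimal structures are taken on the real field, so semilinear sets are definable in all of them. A map is semilinear, or definable, if its graph is.

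Definable subsets of $\mathbb R$ are finite unions of points and intervals. Anything described from definable data by a first-order formula is definable; this covers compositions and derivatives. We use two further facts (van den Dries and Miller, 1996, 4.1 and 4.5).

- *Monotonicity.* A definable function $(a,b)\to\mathbb R$ is $C^1$ and monotone on $(a,a')$ for some $a'\in(a,b)$.
- *Definable choice.* If $T\subseteq\mathbb R\times\mathbb R^d$ is definable and projects onto $I\subseteq\mathbb R$, then $T$ contains the graph of a definable map $I\to\mathbb R^d$.

**Grids.** A *grid* is a poset $\mathcal G=[m_1]\times\dots\times[m_n]$, where $[m]=\{0<\dots<m-1\}$. Let $\mathsf{incl}(\mathcal G)\subseteq\mathbb R^{m_1+\dots+m_n}$ be the open set of tuples $\kappa=(\kappa_j)_j$ of strictly increasing maps $\kappa_j:[m_j]\to\mathbb R$. We also view such a tuple as a map $\mathcal G\to\mathbb R^n$.

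By a *grid filtration* we mean a monotone map $h:K\to\mathcal G$ whose components $h_j$ are all surjective. Its *cell* is
$$\mathsf{cell}(h)=\{\kappa\circ h:\kappa\in\mathsf{incl}(\mathcal G)\}\subseteq\mathsf{Fil}_n(K).$$
The descriptor $\alpha$ is *semilinearly determined on grids* if, for each grid filtration $h$, the map
$$\mathsf{push}^\alpha_h:\mathsf{incl}(\mathcal G)\to\mathbb R^D,\qquad \kappa\mapsto\alpha(\kappa\circ h),$$
is semilinear. Scoccola et al. introduce this map through a factorization property, which, evaluated at $\kappa\circ h$, is the formula above.

**The Clarke subdifferential.** Let $F$ be an $\mathbb R^D$-valued map on a subset of a finite-dimensional vector space. Then $\partial F(z)$ is the convex hull of all limits $\lim DF(z_k)$, where $z_k\to z$ are interior points at which $F$ is differentiable.

Now let $\mathcal L:\mathbb R^d\to\mathbb R$ be locally Lipschitz, and let $\Omega$ be the set where it is differentiable. Its gradients are bounded on bounded sets. Hence so are its subgradients, and each $\partial\mathcal L(z)$ is compact. A point $z$ is *critical* if $0\in\partial\mathcal L(z)$, and then $\mathcal L(z)$ is a *critical value*. If $\mathcal L$ is definable, so are $\Omega$, $\nabla\mathcal L$ and the set of critical points, the last because convex combinations of $d+1$ points suffice.

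Taking limits and convex combinations gives the following. If $u$ and $b$ are continuous on an open set $U$, then
$$\langle\nabla\mathcal L(z),u(z)\rangle\ge b(z)\ \text{ for all }z\in U\cap\Omega\quad\Longrightarrow\quad\langle y,u(z)\rangle\ge b(z)\ \text{ for all }z\in U,\ y\in\partial\mathcal L(z).\tag{1}$$

**The stochastic subgradient method.** Given $x_0\in\mathbb R^d$, step sizes $a_k$ and random vectors $\zeta_k$, the iterates are
$$x_{k+1}=x_k-a_k(y_k+\zeta_k),\qquad y_k\in\partial\mathcal L(x_k).$$
Let $\mathcal F_k$ be the $\sigma$-algebra generated by $x_j,y_j,\zeta_j$ for $j<k$. Our hypotheses are those of Scoccola et al. (2024).

**Assumption 2.1.**

- (a) $a_k\ge0$, $\sum a_k=\infty$ and $\sum a_k^2<\infty$.
- (b) The sequence $(x_k)$ is almost surely bounded.
- (c) Almost surely, $\mathbb E[\zeta_k\mid\mathcal F_k]=0$ and $\mathbb E[\|\zeta_k\|^2\mid\mathcal F_k]\le V(x_k)$, for a function $V:\mathbb R^d\to[0,\infty)$ that is bounded on bounded sets.

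## 3. Theoretical contributions

We state the steps here. Appendix A assembles them into a proof of Theorem 1.1, and Appendices B and C prove them.

### 3.1. Semilinear descriptors

For a grid filtration $h$, choose right inverses $C_j:[m_j]\to K$ of the surjections $h_j$. These are the *carriers* of Scoccola et al. Define a linear map on $(\mathbb R^n)^K$ by $R_h(g)=(g_j\circ C_j)_j$.

**Proposition 3.1.** *A descriptor $\alpha$ that is semilinearly determined on grids is semilinear. Each $\mathsf{cell}(h)$ is open in its linear span $W_h$. For $g\in\mathsf{cell}(h)$, with derivatives taken in $W_h$,*
$$\partial\big(\alpha|_{\mathsf{cell}(h)}\big)(g)=\big\{J\circ R_h|_{W_h}\ :\ J\in\partial\,\mathsf{push}^\alpha_h(R_hg)\big\}.\tag{2}$$

Formula (2) is the explicit subdifferential asserted by the original theorem (Scoccola et al., 2024, Proposition 3.20).

*Remark 3.2.* One can also read off the subdifferential of $\alpha$ without restricting to a cell. Its graph is a finite union of convex sets, so $\mathsf{Fil}_n(K)$ is a finite union of convex sets $Q$ on which $\alpha$ is affine. Keep those with nonempty interior, and let $J_Q$ be the linear part of $\alpha|_Q$. An interior point $g$ of differentiability lies in some $\overline Q$. Differentiating along the segments from $g$ to the interior of $Q$ gives $D\alpha(g)=J_Q$. Hence $\partial\alpha(f)=\operatorname{conv}\{J_Q:f\in\overline Q\}$.

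### 3.2. An inequality for definable functions

In this subsection and the next, $\mathcal L:\mathbb R^d\to\mathbb R$ is any definable, locally Lipschitz function. It satisfies the subgradient inequality of a convex function, up to a small error, when one of the two points is held fixed.

**Lemma 3.3.** *Let $p\in\mathbb R^d$ and $\varepsilon>0$. For all $z$ close enough to $p$ and all $y\in\partial\mathcal L(z)$,*
$$\langle y,z-p\rangle\ \ge\ \mathcal L(z)-\mathcal L(p)-\varepsilon\|z-p\|.\tag{3}$$

**Lemma 3.4.** *Every nonempty open interval contains a number that is not a critical value of $\mathcal L$.*

### 3.3. Descent near a noncritical point

We now fix one realization of the method and assume only that
$$(x_k)\text{ is bounded},\qquad 0\le a_k\to0,\qquad \sum a_k=\infty,\qquad \sum a_k\zeta_k\text{ converges}.\tag{4}$$

Suppose that $p$ is not critical. Replacing $p$ on the left of (3) by a point $q$ slightly downhill gains a term that outweighs the error. Subgradient steps near $p$ therefore approach $q$ for as long as the loss has not dropped. This keeps the iterates near $p$, and it cannot go on forever.

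**Lemma 3.5.** *Assume (4). Let $p$ be a noncritical point and $U$ a neighborhood of $p$. There are $\theta,\delta>0$ and $N\in\mathbb N$ with the following property. If $k\ge N$ and $\|x_k-p\|\le\delta$, then, for some $l\ge k$,*
$$x_k,\dots,x_l\in U\qquad\text{and}\qquad\mathcal L(x_l)<\mathcal L(p)-\theta.$$

**Proposition 3.6.** *Assume (4). Then $\mathcal L(x_k)$ converges, and all limit points of $(x_k)$ are critical.*

### 3.4. Applications

Fix a homological degree $i$. In both examples, the homology can be computed once, on the subcomplexes of $K$, independently of the filtration.

Define integers $c_A$, indexed by the nonempty subcomplexes $A\subseteq K$, by the recursion $\sum_{A\subseteq B}c_A=\dim H_i(B)$. For subcomplexes $A\subseteq B$, let $\rho(A,B)$ be the rank of $H_i(A)\to H_i(B)$. Write $f(A)\in\mathbb R^n$ for the coordinatewise maximum of $f$ on $A$.

**Proposition 3.7.** *The Hilbert decomposition signed measure of $f\in\mathsf{Fil}_n(K)$ and its $k$th landscape, for $k\ge1$, are*
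$$\mu_f=\sum_A c_A\,\delta_{f(A)},\tag{5}$$
$$\lambda^k_f(z)=\max\Big\{0,\ \max_{\rho(A,B)\ge k}\ \min\big(\{-u_\sigma:\sigma\in A\}\cup\{u_\sigma:\sigma\in K\setminus B\}\big)\Big\},\tag{6}$$
*where $u_\sigma=\max_j(f_j(\sigma)-z_j)$ and an empty maximum is $-\infty$.*

Formula (5) is an instance of Möbius inversion (Rota, 1964). Oudot and Scoccola (2021) use Möbius inversion on a grid, whereas we use it on the poset of subcomplexes. The result parallels the formula for the Euler signed measure in Loiseaux et al. (2023).

## 4. Conclusions

The topological part of Theorem 1.1 amounts to finitely many linear changes of variables. The analytic part follows from inequality (3), used once for critical values and once for descent.

**Limitations and future work.** Like the original theorem, our argument assumes bounded iterates. It gives neither a rate nor convergence of the iterates themselves. Formulas (5) and (6) may have exponentially many terms, so they are meant for proofs and not for computation. It would be interesting to know whether a quantitative form of (3) leads to a rate by the same argument.

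## A. Convergence of the stochastic subgradient method

*Proof of Theorem 1.1.* Part 1 is Proposition 3.1. It shows that $\alpha$ is definable, so $\mathcal L=E\circ\alpha\circ\Phi$ is definable. By Proposition 3.6, it remains to check that (4) holds almost surely. Only the convergence of $\sum a_k\zeta_k$ needs an argument, which is the standard truncation.

Fix $M\in\mathbb N$. For $k\ge1$, the iterate $x_k$ is $\mathcal F_k$-measurable. So the vectors $Z_k=a_k\zeta_k\mathbf 1_{\{\|x_k\|\le M\}}$ are martingale differences, and
$$\sum_{k\ge1}\mathbb E\|Z_k\|^2\le\sup_{\|x\|\le M}V(x)\cdot\sum_{k\ge1}a_k^2<\infty.$$
A martingale bounded in $L^2$ converges almost surely. Hence, almost surely, $\sum Z_k$ converges for every $M\in\mathbb N$. Taking $M\ge\sup_k\|x_k\|$ finishes the proof. ∎

## B. Proofs of Section 3

### B.1. Proofs of Section 3.1

*Proof of Proposition 3.1.* Sorting the values of each coordinate writes any filtration as $\kappa\circ h$, so the cells cover $\mathsf{Fil}_n(K)$. There are finitely many grid filtrations $h$, since surjectivity forces $m_j\le|K|$.

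The map $P_h(\kappa)=(\kappa_j\circ h_j)_j$ is linear on $\mathbb R^{m_1+\dots+m_n}$, and $R_hP_h=\mathrm{id}$. Therefore
$$\operatorname{graph}(\alpha)=\bigcup_h\big\{(g,w):\ g=P_hR_hg,\ \ (R_hg,w)\in\operatorname{graph}(\mathsf{push}^\alpha_h)\big\},$$
which is a semilinear set.

Moreover, $P_h$ is a linear isomorphism onto its image, with inverse $R_h$, and it carries the nonempty open set $\mathsf{incl}(\mathcal G)$ onto $\mathsf{cell}(h)$. So its image is $W_h$, and the cell is open in $W_h$. By the chain rule, $\alpha|_{\mathsf{cell}(h)}=\mathsf{push}^\alpha_h\circ R_h$ is differentiable at $g$ exactly when $\mathsf{push}^\alpha_h$ is differentiable at $R_hg$. The derivatives correspond under the linear isomorphism $J\mapsto J\circ R_h|_{W_h}$. This isomorphism preserves limits and convex hulls, which gives (2). ∎

### B.2. Proofs of Section 3.2

*Proof of Lemma 3.3.* First let $g:(0,\eta)\to\mathbb R$ be definable, with $g(t)=O(t)$ as $t\downarrow0$. By monotonicity, applied to $g$ and then to $g'$, the derivative $g'(t)$ has a limit in $[-\infty,\infty]$. By L'Hôpital's rule, $g(t)/t$ has the same limit, which is therefore finite. Thus
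$$g(t)=t\,g'(t)+o(t).\tag{7}$$

Now translate so that $p=0$ and $\mathcal L(0)=0$. By (1), it suffices to show that the definable set
$$S=\{z\in\Omega:\ \mathcal L(z)-\langle\nabla\mathcal L(z),z\rangle>\varepsilon\|z\|\}$$
misses a ball around $0$. Suppose that it does not. Since $0\notin S$, the definable set $\{\|z\|:z\in S\}$ has arbitrarily small positive elements, so it contains an interval $(0,\eta)$. Definable choice gives a definable curve $\gamma:(0,\eta)\to S$ with $\|\gamma(t)\|=t$.

The coordinates of $\gamma$ and the function $\mathcal L\circ\gamma$ are $O(t)$, so they satisfy (7). The curve lies in $\Omega$, so the ordinary chain rule applies for small $t$. As $\nabla\mathcal L$ is bounded near $0$, we get
$$\mathcal L(\gamma(t))=\langle\nabla\mathcal L(\gamma(t)),\,t\gamma'(t)\rangle+o(t)=\langle\nabla\mathcal L(\gamma(t)),\,\gamma(t)\rangle+o(t).$$
For small $t$, this contradicts $\gamma(t)\in S$. ∎

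*Proof of Lemma 3.4.* Suppose that every $t$ in an open interval is a critical value. Definable choice gives a definable curve of critical points $\gamma(t)$ with $\mathcal L(\gamma(t))=t$. By monotonicity, $\gamma$ is differentiable at some $s$.

Given $\varepsilon>0$, apply (3) with $p=\gamma(s)$, $z=\gamma(t)$ and $y=0$. This gives $t-s\le\varepsilon\|\gamma(t)-\gamma(s)\|$ for $t$ near $s$. Letting $t\downarrow s$, we get $1\le\varepsilon\|\gamma'(s)\|$, which is false for small $\varepsilon$. ∎

### B.3. Proofs of Section 3.3

*Proof of Lemma 3.5.*

*Choice of the center.* The compact convex set $\partial\mathcal L(p)$ does not contain $0$. So there are a unit vector $v$ and $\varepsilon>0$ with $\langle y,v\rangle>6\varepsilon$ for all $y\in\partial\mathcal L(p)$. The gradients near $p$ are bounded, and their limits at $p$ lie in $\partial\mathcal L(p)$. Hence $\langle\nabla\mathcal L(z),v\rangle\ge6\varepsilon$ for all $z\in\Omega$ near $p$.

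By (1) and Lemma 3.3, we can choose $s>0$ such that every $z$ with $\|z-p\|\le4s$ lies in $U$ and satisfies both (3) and $\langle y,v\rangle\ge6\varepsilon$, for all $y\in\partial\mathcal L(z)$. Put
$$q=p-sv,\qquad\theta=\varepsilon s,\qquad\delta=s/2.$$
For $\|z-p\|\le4s$ and $y\in\partial\mathcal L(z)$, we obtain
$$\langle y,z-q\rangle=\langle y,z-p\rangle+s\langle y,v\rangle\ \ge\ \mathcal L(z)-\mathcal L(p)+2\theta.\tag{8}$$

*Distance to the center.* Let $e_j=\sum_{i\ge j}a_i\zeta_i$ and $w_j=x_j-e_j$. Then $e_j\to0$ and $w_{j+1}=w_j-a_jy_j$, so
$$\|w_{j+1}-q\|^2=\|w_j-q\|^2-2a_j\langle y_j,x_j-q\rangle+a_j\big[\,2\langle y_j,e_j\rangle+a_j\|y_j\|^2\,\big].\tag{9}$$
The $y_j$ are bounded because the $x_j$ are, so the bracket tends to $0$. Choose $N$ such that, for all $j\ge N$, the bracket is at most $\theta$ and $\|e_j\|\le s/2$.

Let $k\ge N$ and $\|x_k-p\|\le\delta$. Then $\|w_k-q\|\le2s$. Consider any $j\ge k$ with $\|w_j-q\|\le2s$. We have $\|x_j-p\|\le s/2+2s+s\le4s$, so $x_j\in U$. If also $\mathcal L(x_j)\ge\mathcal L(p)-\theta$, then (8) and (9) give
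$$\|w_{j+1}-q\|^2\le\|w_j-q\|^2-\theta a_j,\tag{10}$$
and in particular $\|w_{j+1}-q\|\le2s$.

By induction, the iterates stay in $U$ up to and including the first $l\ge k$ with $\mathcal L(x_l)<\mathcal L(p)-\theta$. Such an $l$ exists, since otherwise (10) would hold for all $j\ge k$, contradicting $\sum a_j=\infty$. ∎

*Proof of Proposition 3.6.* Suppose that the bounded sequence $\mathcal L(x_k)$ does not converge. By Lemma 3.4, we can choose
$$\liminf\mathcal L(x_k)<t<t'<\limsup\mathcal L(x_k)$$
with $t$ not a critical value. For each of the infinitely many $m$ with $\mathcal L(x_m)>t'$, let $k=k(m)\le m$ be the least index such that
$$\mathcal L(x_j)\ge t\quad\text{for all }k\le j\le m.\tag{11}$$
Since $\mathcal L(x_j)<t$ infinitely often, we have $k(m)\to\infty$, and $\mathcal L(x_{k-1})<t\le\mathcal L(x_k)$ for large $m$.

Pass to a subsequence along which $x_{k(m)}$ tends to a point $p$. By (4), $x_k-x_{k-1}\to0$. Hence $\mathcal L(p)=t$, and $p$ is not critical. For large $m$ in the subsequence, Lemma 3.5 with $U=\{\mathcal L<t'\}$ gives $l\ge k$ with $x_k,\dots,x_l\in U$ and $\mathcal L(x_l)<t$. As $x_m\notin U$, we have $l<m$, which contradicts (11). So $\mathcal L(x_k)$ converges.

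Now let $p$ be any limit point of $(x_k)$, so that $\mathcal L(x_k)\to\mathcal L(p)$. If $p$ were not critical, Lemma 3.5 with $U=\mathbb R^d$ would give $\theta>0$ and arbitrarily large $l$ with $\mathcal L(x_l)<\mathcal L(p)-\theta$. This is impossible. ∎

## C. Semilinearity of known invariants

The *Hilbert decomposition signed measure* (Loiseaux et al., 2023) is the unique finite integer combination $\mu_f$ of Dirac masses with $\mu_f(\{s:s\le r\})=\dim H_i(K^f_r)$ for all $r$. The *sorted Hilbert decomposition* of $f$ is a vector with one block for each cell. The block of the cell containing $f$ holds a $1$, the positions of the positive masses of $\mu_f$, and the positions of its negative masses. Both lists are in lexicographic order, with multiplicity. All other blocks are zero.

The *landscape* (Vipond, 2020) is
$$\lambda^k_f(z)=\sup\big\{\varepsilon\ge0:\ \rho(K^f_{z-w},K^f_{z+w})\ge k\ \text{ for all }w\in[0,\varepsilon]^n\big\},$$
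with $\sup\emptyset=0$. The *evaluated landscape* is the map $f\mapsto\lambda^k_f(z)$, for fixed $k$ and $z$.

*Proof of Proposition 3.7.* We have $f(A)\le r$ if and only if $A\subseteq K^f_r$. So the right side of (5) gives the set $\{s:s\le r\}$ the mass $\sum_{A\subseteq K^f_r}c_A=\dim H_i(K^f_r)$. This proves (5).

By functoriality, $\rho(A,B)\le\rho(A',B')$ whenever $A\subseteq A'\subseteq B'\subseteq B$. Write $\mathbf 1=(1,\dots,1)$. A number $\varepsilon\ge0$ is therefore admissible in the definition of $\lambda^k_f(z)$ exactly when some pair with $\rho(A,B)\ge k$ satisfies
$$A\subseteq K^f_{z-\varepsilon\mathbf 1}\qquad\text{and}\qquad K^f_{z+\varepsilon\mathbf 1}\subseteq B.$$
These inclusions say that $\varepsilon\le-u_\sigma$ for $\sigma\in A$, and that $\varepsilon<u_\sigma$ for $\sigma\notin B$. Taking the supremum gives (6). Each minimum there is over a nonempty set, because $k\ge1$ forces $A\ne\emptyset$. ∎

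*Proof of Theorem 1.2.* Fix a grid filtration $h:K\to\mathcal G$ and let $f=\kappa\circ h$. Increasing maps commute with maxima, so $f(A)=\kappa(h(A))$. By (5), $\mu_f$ is the image under $\kappa$ of the fixed signed measure $\sum_Ac_A\delta_{h(A)}$ on $\mathcal G$.

The map $\kappa$ is injective and preserves the lexicographic order. So the two sorted lists are obtained by applying $\kappa$ to two fixed lists of grid points. In particular, their lengths are constant on the cell, and the sorted Hilbert decomposition is affine in $\kappa$.

By (6), $\lambda^k_{\kappa\circ h}(z)$ is built from affine functions of $(\kappa,z)$ by finitely many maxima and minima. It is therefore semilinear. ∎
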